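# Grammar-Compressed Indexing in Linear Space with Optimal Dependence on the Pattern Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a text of length n over an alphabet of size σ be generated by an arbitrary run-length grammar of size G. We give an index of O(G) words that reports the occ occurrences of a packed pattern of length m in worst-case time O(m/log_σ n + (occ+1)·min{m, log n}^ε). The best previous bound in this space was O(m log n + occ·log^ε n). Applied to a suitable grammar, our index attains the space and query bounds recently conjectured by Kosolobov. For an ordinary grammar with g symbols, we also decide whether a pattern occurs in O(m) time using only O(G log g) bits.

## 1. Introduction

The text T ∈ [0..σ)^n, with 2 ≤ σ ≤ n^{O(1)}, is the only string generated by a grammar. The grammar has g symbols and size G, the total length of its right-hand sides. A *run-length* grammar may also have rules A → B^h, each of constant size.

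We use a word RAM with Θ(log n)-bit words, multiplication and division. The pattern P has length m and is *packed*, with ⌈log σ⌉ bits per letter. An unpacked pattern can be packed in O(m) time. Throughout, ε > 0 is an arbitrary constant.

### Previous results

Claude, Navarro and Pacheco [CNP21, Theorem 1] index any ordinary grammar in G log n + O(G log g) bits, with search time

O(m² log log n + (m+occ) log g/log log g).

In O(G) words they obtain time O(m² + (m+occ) log^ε g). They ask whether O(G log g) bits can suffice.

To our knowledge, the best bound in O(G) words is O(m log n + occ·log^ε n), due to Christiansen, Ettienne, Kociumaka, Navarro and Prezza [CEKNP21, Theorem A.4]. It holds for all run-length grammars.

Faster searches are known for specially constructed grammars. Let δ be the maximum over j of the number of distinct length-j substrings of T divided by j, and put

S_δ = δ log(n log σ/(δ log n)).

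Kociumaka, Navarro and Olivares [KNO24], improving on [CEKNP21], obtain time O(m + (occ+1) log^ε n) in O(S_δ) words, and time O(m+occ) in O(S_δ log^ε n) words. Kosolobov [Kos26] gives an index with the former query time that can be built in compressed space. He conjectures that it can be improved to O(S_δ) words and time O(m/log_σ n + (occ+1) log^ε n).

Every text has a run-length grammar of size O(S_δ) [KNP23], and grammars can be smaller by a logarithmic factor. For example, a^d b₁ a^d b₂ ⋯ a^d b_d has G = O(d) and S_δ = Θ(d log d).

### New results

**Theorem 1.** For every run-length grammar of size G there is an index of O(G) words that reports all occurrences of P in worst-case time

O( m/log_σ n + min{m, log n}^ε + occ·min{m, log G}^ε ).

The first two terms suffice to find one occurrence or to report that there is none.

The index can be built from the grammar in G·log^{O(1)} n expected time, and is then correct for all patterns with high probability. With O(n log n) additional expected construction time it is always correct.

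In particular, the query time is O(m + occ·log^ε G). The term m/log_σ n is the time needed to read P. Applying Theorem 1 to the grammar of [KNP23] gives the bounds conjectured in [Kos26].

**Corollary 2.** Every text has an index of O(S_δ) words with query time O(m/log_σ n + (occ+1)·min{m, log n}^ε).

**Theorem 3.** For every run-length grammar of size G there is an index of O(G log^ε n) words with query time O(m+occ).

The last theorem is stated in the setting of [CNP21]: an ordinary grammar whose g symbols include the σ letters, all of which occur in T.

**Theorem 4.** For every such grammar:

- (a) G log n + O(G log g) bits suffice to report all occurrences in time O(m + occ·min{m, log g}^ε).
- (b) O(G log g) bits suffice to decide whether P occurs in time O(m).

Part (b) answers the question of [CNP21] for decision queries. Our results concern searching. Extraction of j consecutive letters in time O(log n + j/log_σ n) is already available in O(G) words [DK26].

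### Approach

As in [KU96, CNP21], we cut P in two and use a range query to find the rules whose boundary matches the cut. Previous indexes for arbitrary grammars try all m−1 cuts. We use three ideas.

1. We keep the grammar, but move each rule's search point to a nearby locally consistent position, or to an end of a periodic stretch. A constant number of scales suffices, so the space stays linear.
2. We first assume that P occurs in T. The locally consistent positions of P can then be looked up in tables that store no keys and only o(log n) bits per rule. One final comparison checks the assumption.
3. Very short patterns get a separate range-reporting structure for two shallow tries.

Local consistency has been used for indexing before [CEKNP21], and the split into periodic and aperiodic positions follows [KK19]. Other borrowed techniques are credited where they appear.

## 2. Preliminaries

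Strings are indexed from 0, and X[i..j) excludes position j. We write exp(A) for the expansion of a symbol A and |A| for its length.

We remove useless, empty and unit rules, so G = O(n). We then binarize. This leaves O(G) rules, each of the form A → BC or A → B^h with h ≥ 2.

### Crossings

Write exp(A) = U_A V_A, where U_A = exp(B) is the expansion of the first child. A **crossing** of P is a pair (A,c), with 0 < c < m, such that P[0..c) is a suffix of U_A and P[c..m) is a prefix of V_A. We call c its *cut*, and write k for the number of crossings.

**Lemma 5** ([CNP21, CEKNP21]). For m ≥ 2, P occurs if and only if k ≥ 1, and k ≤ occ. With O(G) words, one crossing yields an occurrence in O(1) time, and all crossings yield all occurrences in O(occ) time. Patterns of length 1 take O(1+occ) time.

*Proof.* Given an occurrence, take the lowest parse-tree node containing it, with label A. Let c be the number of its letters in the child where it starts. Then (A,c) is a crossing.

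Conversely, the occurrences mapped to (A,c) lie in the nodes labelled A. For a binary rule they have offset |B|−c. For a run-length rule they have all offsets j|B|−c, j ≥ 1, at which P fits. So it suffices to list the text positions of the nodes with a given label. We also store one such position per symbol.

These nodes correspond to paths from the start symbol in the grammar DAG, where A → B^h gives h implicit parallel edges. Store the incoming edges of each symbol with their offsets. Also store a shortcut, with its offset, past each upward chain of symbols having just one incoming edge. The upward search then branches at every step, so its time is linear in its output. For m = 1, run it from the letter P[0]. ∎

Most of the paper proves the following.

**Proposition 6.** Let 2 ≤ M ≤ n, and put

L = ⌈log(G+M+σ)⌉, λ = ⌈log σ⌉, α = ⌊L/λ⌋.

There is a structure of O(GL) bits that, for 2 ≤ m ≤ M, finds a crossing or reports that none exists in time O(m/α + min{m,L}^ε). It lists all crossings in total time O(m/α + min{m,L}^ε + k·min{m, log G}^ε).

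We may assume that ε ≤ 1/2 and that L exceeds a suitable constant. Every substring of length j ≥ 2 has a crossing, so T has O(Gj) distinct substrings of length j.

### Standard tools

We use static hash tables and level ancestors [BF04], both with linear space and constant query time. We also use the following results, for N ≤ 2^{O(L)}. Each structure can be built in N·L^{O(1)} expected time.

**(T1) Static functions.** Suppose N keys of O(L) bits have values of O(L) bits each and of total length V. Then O(N+V+L) bits suffice to return the value of a key in O(1) time. The answer on a non-key is arbitrary. This follows from minimal perfect hashing [HT01] by concatenating the values and marking their boundaries in a bit vector with select support.

**(T2) Weak prefix search** [BBPV10, BEGV18]. Take the compact trie of N strings whose distinct prefixes have distinct O(L)-bit names. With O(NL) bits, and constant-time access to the letters and prefix names of X, we find the locus of X in O(log(|X|+2)) time. The *locus* is the highest node whose label has prefix X. If there is none, the answer is arbitrary. We give the strings distinct terminators, so each has its own leaf.

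**(T3) Range reporting** [CLP11, NN12, BP16]. N points with O(L)-bit coordinates can be stored in O(NL) bits. After O(log L) time for rank reduction, the points in a rectangle are listed with delay O(log^ε N).

### Names

We use Karp–Rabin fingerprints [KR87]. Let ⟨X⟩ = Σ_j X[j]·2^{λj}, and let q > σ be a prime of O(L) bits. Define the invertible affine map

Φ(X): u ↦ 2^{λ|X|}·u + ⟨X⟩ (mod q).

Then Φ(XY) = Φ(X)∘Φ(Y). We always keep a map together with its inverse.

For |X| ≤ α, both maps take O(1) time to compute from the packed string, using the stored constant 2^{−λα} mod q. We compute Φ for the prefixes of P whose lengths are multiples of α, in O(1+m/α) time. After this, Φ of any fragment of P takes O(1) time.

The **name** of X consists of |X| and the values of Φ on its prefix and suffix of length 2^{⌊log|X|⌋}. Call q *good* if Φ separates distinct substrings of T of each power-of-two length up to 2M. For good q, distinct substrings of length at most 2M have distinct names.

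There are 2^{O(L)} pairs to separate, and each difference ⟨X⟩−⟨Y⟩ has at most 2^{O(L)} prime divisors. So a random prime of CL bits, for a large constant C, is good with probability 1−2^{−Ω(CL)}. Goodness can be tested in O(n log n) expected time by doubling the length [BGSV14]. Fix a good q.

## 3. Working near rule boundaries

The next lemma combines the traversal of [GKPS05] with a version of the leafy grammars of [DK26].

**Lemma 7.** With O(GL) bits, we can test exactly whether a given pair (A,c) is a crossing in time O(1+m/α).

*Proof.* Store min{|U_A|,M} and min{|V_A|,M} to check lengths. It remains to extract a packed prefix or suffix, of length at most m, of an expansion. By symmetry we consider prefixes.

Call A *long* if |A| ≥ α. Store the expansions of the other symbols explicitly. For each long A we construct a factorization

exp(A) = x_A · exp(A′) · y_A, with |x_A|, |y_A| < α.

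Here A′ is a symbol of a new run-length grammar whose terminals are *blocks* [w], explicit strings with |w| < 2α. We maintain an invariant: the first and last blocks of A′, and at least one of any two consecutive blocks, have length at least α.

Unless stated otherwise, x_A is inherited from a long first child and y_A from a long last child; if that child is not long, the string is empty.

- For A → BC with both children long, take A′ = B′[y_B x_C]C′.
- If only B is long, let w = y_B·exp(C). If |w| ≥ α, take A′ = B′[w]. Otherwise take A′ = B′ and y_A = w. The case where only C is long is symmetric.
- If neither child is long, take A′ = [exp(A)].
- For A → B^h with B long, take A′ = B′([y_B x_B]B′)^{h−1}.
- For A → B^h with B not long, let j = ⌈α/|B|⌉. Take A′ = [exp(B)^j]^{⌊h/j⌋}, and let y_A be the remainder.

Each case preserves the invariant and adds O(1) rules and blocks. Put the new grammar in binary form. Since we read at most M letters, its exponents can be capped at M.

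To enumerate the blocks of a symbol, first emit its leftmost block. Then visit its leftmost path from the bottom up, using level ancestors in the first-child forest. At each node, recursively enumerate the remaining children. Every call emits a block immediately, so the first j blocks take O(j) time. By the invariant, O(1+m/α) blocks suffice. ∎

### The promise

**From now until the end of Section 6, assume that P occurs in T.** Every fragment of P is then a substring of T, so all comparisons of names are exact.

To remove this assumption, run the algorithm until it first produces a pair (A,c). Abort if it attempts an undefined operation, or exceeds the time bound proved for finding a first crossing. Test the pair with Lemma 7.

If the test succeeds, P occurs and we resume the algorithm. In every other case P does not occur, because an occurring pattern would have produced a true crossing in time.

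### Fingerprints of prefixes

The next proof adapts the heavy-path method of [BLR+15].

**Lemma 8.** Fix 2 ≤ Λ ≤ M. With O(GL) bits, we can compute Φ of any prefix or suffix, of length at most Λ, of any expansion in O(log² Λ) time.

*Proof.* Consider prefixes. Trim the grammar from the bottom up. If the first child B of A has |B| ≥ Λ, replace A by the trimmed version of B. Otherwise keep the rule, capping an exponent at ⌈Λ/|B|⌉.

This preserves all prefixes of length at most Λ. In the trimmed grammar every first child has length less than Λ, and all lengths are O(GΛ).

Link each binary symbol to a longest child, called *heavy*. The heavy path from A ends at a letter or a run-length symbol. Store the offset of that final symbol in exp(A), and Φ of the preceding prefix. Also store the length and Φ of each expansion. For any D on the path from A, its offset and Φ of the preceding prefix now follow by cancellation in O(1) time.

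To handle a prefix of length j ≤ Λ, find the last symbol D on the heavy path that contains position j−1. It is at most 2Λ steps away. Indeed, fewer than Λ steps go to second children before the first step to a first child, since each increases the offset. After a step to a first child, the length is below Λ and keeps decreasing. So binary search with level ancestors finds D in O(log Λ) time.

If D is a letter, we are done. Otherwise move to the child of D containing the position, and account for the siblings to its left. For a run-length rule this takes O(log Λ) time by repeated squaring. The child has length below Λ and at most |D|/2. Hence there are O(log Λ) rounds. ∎

### Pinned queries

Fix Λ with m ≤ Λ ≤ M, and put **t = L^ε + log² Λ**.

The *context* W_A consists of the last min{Λ,|U_A|} letters of U_A, followed by the first min{Λ,|V_A|} letters of V_A. Index it so that V_A starts at position 0. For 0 < c < m, the pair (A,c) is a crossing exactly when P occurs in W_A at position −c. By Lemma 8, the name of any fragment of W_A takes O(t) time.

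**Lemma 9.** For some set of rules A, fix one position z_A of W_A, called its *pin*. With O(GL) bits, given y ∈ [0..m], we can list the rules for which P occurs in W_A at position z_A−y. The time is O(t), plus O(log^ε G) delay per answer.

*Proof.* Split each context at its pin. Build (T2) on the reversed left parts and on the right parts. A reversed string uses the name of its unreversed form. Represent each rule by its pair of leaf ranks in (T3).

Search for the reverse of P[0..y) and for P[y..m). Check each returned locus by one name comparison with a string below it. If both checks succeed, the two leaf intervals form the required rectangle. Otherwise there is no answer. ∎

We call this operation a *pinned query at y*.

## 4. Markers and runs

Let τ ≤ L⁵ be a power of two. We use a consequence of the Fine–Wilf theorem.

**(P)** If a string has smallest period p ≤ τ, then each of its fragments of length at least 2τ has smallest period p.

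Indeed, the fragment's smallest period divides p. The fragment contains a full period block, so that divisor is a period of the whole string. It follows that two fragments with periods at most τ that overlap in at least 2τ letters have the same smallest period, and so does their union.

A **run** is an inclusion-maximal fragment having a period at most τ, provided its length is at least 4τ. Distinct runs overlap in fewer than 2τ letters. So their starts are more than 2τ apart, as are their ends.

In a run of smallest period p, a *root position* is a start of its lexicographically least length-p fragment. Consecutive root positions are exactly p apart.

The *window* of position x in X is X[x−2τ..x+2τ), when this fits in X. Such a position is *periodic* if its window has a period at most τ, and *aperiodic* otherwise. The window of a periodic position lies in a unique run.

**Lemma 10.** There is an integer K = O(log L), with K ≥ 8 and independent of τ, and a rule that selects **markers** among the aperiodic positions of any string X, such that:

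- (M1) Markers are at least τ apart.
- (M2) If X[x−8τ..x+8τ) exists, it determines whether x is a marker.
- (M3) Every aperiodic position is at distance less than Kτ from a marker.

*Proof.* We use two rounds of Cole–Vishkin coin tossing [CV86], a truncation also used in [Kos26]. Two aperiodic positions at distance 0 < d ≤ τ have different windows, since otherwise those windows would have period d.

Let S₀ be the set of aperiodic positions. For j = 0,…,log τ−1, suppose the elements of S_j are at least 2^j apart. Link consecutive elements at distance less than 2^{j+1}. This gives a collection of paths.

Colour each element by its window, read as an integer of O(L⁶) bits. Linked elements have different colours. Now recolour twice as follows. An element takes colour 2r+v, where r is the lowest bit position in which its colour differs from that of its linked successor, and v is its own bit there. An element with no linked successor uses r = 0.

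Each recolouring keeps linked colours different. After two rounds there are K₀ = O(log L) possible colours. Let S_{j+1} consist of the elements whose colour is smaller than that of all their linked neighbours.

No two selected elements are linked, so they are at least 2^{j+1} apart. By following decreasing colours, every element of S_j reaches S_{j+1} in fewer than K₀ links. Membership in S_{j+1} depends only on the elements of S_j within distance 3·2^{j+1} and on their windows.

The markers are S_{log τ}. Summing over j gives a distance below 2K₀τ in (M3), and a dependence radius at most 6τ+2τ in (M2). Take K = max{8, 2K₀}. ∎

### Looking up markers and runs

Let ρ be the power of two in [L^ε, 2L^ε). Define the scales

τ_i = ρ^i and R_i = Kτ_i, for 0 ≤ i ≤ I,

where I is least with τ_I ≥ L⁴. Then I = O(1) and τ_I ≤ L⁵. We omit scales with 18R_i > Λ, which will never be used.

For 9R_i ≤ x ≤ m−9R_i, the **survey of x at scale i** returns:

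- all scale-i markers of P in [x−2R_i..x+2R_i];
- the scale-i run of P containing P[x−τ_i..x+τ_i), if there is one, with its smallest period and a root position.

**Lemma 11.** With O(GL) bits, a survey takes O(K + log m) time.

*Proof.* For each scale i we build a static function (T1). Write R = R_i.

*Keys.* The keys are the names of certain substrings X of T of length 12R. For i = 0 we take all of them. For i > 0 we take those whose centre, position 6R, is a scale-(i−1) marker or run endpoint of X.

*Values.* The value lists the scale-i markers and runs of X, with a period and a root position for each run. It has O(K) entries and O(K log L) bits.

*Space.* For i = 0 there are O(GK) keys. Let i > 0. Every key string has a crossing, so it lies in the part W of some exp(A) within distance 12R of the boundary between U_A and V_A. Its centre is then a scale-(i−1) run endpoint of W or, by (M2), a marker of W.

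Each W has O(R/τ_{i−1}) = O(ρK) such positions. The total space is therefore O(GρK² log L + L) = O(GL) bits.

*Query.* Let J = [x−3R..x+3R). We seek a position y with |y−x| ≤ 3R such that P[y−6R..y+6R) is a key string. For i = 0 take y = x. For i > 0, first survey x at scale i−1.

- If that survey returns a marker, take it as y. It is also a marker of the fragment centred at y, by (M2).
- Otherwise x is periodic at scale i−1, by (M3), and the survey returns its run. If the run does not contain J, take as y one of its endpoints in J. This remains a run endpoint in the fragment centred at y.
- If the run contains J, then by (P) it is also a scale-i run. All positions within distance 2R of x are periodic. Return this run and no markers.

Once y is found, look up X = P[y−6R..y+6R). By the promise, its name is a key. The fragment X contains J, so by (M2) its markers within distance 2R of x are those of P.

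A run of P containing P[x−τ_i..x+τ_i) meets X in at least 4τ_i letters, so the intersection is a run of X. Conversely, every run of X extends to a run of P. We extend the relevant run by binary search, comparing names of fragments shifted by its period.

Each of the O(1) levels takes O(K + log m) time. ∎

## 5. Finding the crossings

Give a cut c the largest scale i such that min{c, m−c} ≥ 9R_i. Only O(K) cuts have no scale. We handle them by pinned queries with all pins at 0.

Fix a scale i, and write τ = τ_i and R = R_i. Its cuts form at most two intervals. In each interval, survey the first position and every τ-th position after it. Thus each cut c of this scale satisfies x ≤ c < x+τ for some surveyed x. The surveys proceed from left to right, so repeated markers and runs can be discarded as they appear.

At this scale we consider only rules whose context contains [−9R..9R). These include all rules with a crossing of this scale. The procedures below produce only true crossings, including all those of scale i. We output a produced crossing only if its cut has scale i.

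### Rules with position 0 aperiodic

Pin A at a marker z_A of W_A with |z_A| < R, which exists by (M3). Make a pinned query at every marker y found by the surveys.

Since 7R ≤ y ≤ m−7R, every answer gives a crossing (A, y−z_A).

Conversely, let (A,c) be a crossing of scale i. By (M2), c+z_A is a marker of P. It is within distance R+τ ≤ 2R of a surveyed position, so the crossing is found.

### Rules with position 0 periodic

Let W_A[−a_A..b_A) be the run containing the window of 0. Call it *the run of A*. Note that a_A, b_A ≥ 2τ.

For a crossing (A,c) of scale i, the window of c lies in the run P[s..e) given by

s = max{0, c−a_A}, e = min{m, c+b_A}. (1)

This run contains P[x−τ..x+τ) for the surveyed x with x ≤ c < x+τ, so it is found. We process each distinct run found according to which ends of P it reaches.

**Case 1: s > 0 and e < m.** Use pins z_A = b_A and query at e. By (1), this finds all required crossings.

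In any answer, P[s..e) is also a run of W_A, because both letters that stop its extension belong to P. It ends at b_A, so it is the run of A and contains the window of 0. Hence (A, e−b_A) is a crossing.

**Case 2: s = 0 and e < m.** Let Y_A be the suffix of W_A starting at b_A−2τ. We list the rules satisfying

P[e−2τ..m) is a prefix of Y_A, and b_A < e ≤ a_A+b_A. (2)

By (1), every required crossing satisfies (2). Conversely, suppose (2) holds. Then P[0..e) and the run of A have the same last 2τ letters, and hence the same smallest period. Since e ≤ a_A+b_A, the string P[0..e) is a suffix of that run. So P occurs at position b_A−e, and (A, e−b_A) is a crossing.

To list these rules, turn the prefix condition into an interval of ranks among the strings Y_A. This uses (T2) and one name comparison.

For the numerical condition we use an interval tree. Let f_A be the integer in (b_A..a_A+b_A] divisible by the largest power of two, say 2^j. Every member of this interval is at distance less than 2^j from f_A, since f_A ± 2^j are divisible by 2^{j+1}. So if the interval contains e, then f_A is e rounded up or down to a multiple of 2^j. This leaves O(log Λ) distinct candidates f for f_A.

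For a candidate f ≥ e, the numerical condition reduces to b_A < e. For f < e, it reduces to a_A+b_A ≥ e. Each candidate thus needs one rectangle query on one of the point sets

{((f_A, rank(Y_A)), b_A)} or {((f_A, rank(Y_A)), a_A+b_A)},

where the first coordinate is ordered lexicographically. The space is O(GL) bits. The time is O(t log Λ), plus O(log^ε G) per answer.

**Case 3: s > 0 and e = m.** This is the mirror image of Case 2.

**Case 4: s = 0 and e = m.** Let p be the smallest period of P, and let θ ∈ [0..p) be its first root position. Pin each A at the second root position of its run. Query at θ and at θ+p.

Any occurrence returned starts within distance 2τ of −a_A, so it overlaps the run of A in at least 2τ letters. By (P), that run has smallest period p and contains the occurrence.

Conversely, suppose P occurs in the run of A. Its occurrences there form a progression with difference p, and the first starts among the first p positions of the run. In that first occurrence, position θ is the first or second root position of the run. So one of our two queries finds it.

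Each rule is returned at most twice. We process it when the returned occurrence is the first in its run. We then list the occurrences that start before 0 and end after 0, in O(1) time each.

There is at least one such occurrence. The first member of the progression starts before 0, the last ends after 0, and consecutive members overlap. So every returned rule supplies a crossing in O(1) time.

### Multiplicity and time

At a fixed scale, each crossing (A,c) is produced at most once. For an aperiodic rule, it determines the queried marker c+z_A. For a periodic rule, the processed run of P overlaps the run of A in at least 2τ letters when P is placed at −c. By (P), at most one run of P does so.

Thus each crossing is output exactly once, and all answers together cost O(k log^ε G) time.

Each scale below I needs O(ρK) surveys, and scale I needs O(1+m/L⁴). Each survey leads to O(K) pinned queries. Cases 2–4 arise at most once each per scale. Apart from the answers and the preparation of names, the time is

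O( (ρK² + Km/L⁴ + log Λ)·t ). (3)

This also bounds the time to produce a first crossing.

Build the structures for two values of Λ.

- For m ≤ L⁴, use Λ = min{M, L⁴}. Then t = O(L^ε), and (3) is O(L^{3ε}).
- For m > L⁴, use Λ = M. Then t = O(L²), and (3) is O(L³ + m/L) = O(m/α).

We have used O(1) structures of O(GL) bits each. The total time is

O(m/α + L^{3ε} + k log^ε G). (4)

For m > L^{1/4}, we have L^{3ε} ≤ min{m,L}^{12ε} and log^ε G ≤ min{m, log G}^{4ε}. Rescaling ε proves Proposition 6 for these patterns.

## 6. Short patterns

Let ℓ = min{M, ⌊L^{1/4}⌋}, and suppose m ≤ ℓ.

Build the compact trie 𝒰 of the reversed strings U_A and the compact trie 𝒱 of the strings V_A, all truncated to ℓ letters. Each rule has its own leaf in each trie, and both tries have height at most ℓ+1. The crossings with cut c are the rules below both the locus of the reverse of P[0..c) and the locus of P[c..m).

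**Lemma 12.** With O(GL) bits we can do the following. Given u ∈ 𝒰 and v ∈ 𝒱 with at least one common rule below them, list their common rules in O((1+depth(u))^ε) time each. Here depth counts edges.

*Proof.*

*Codes.* Order the children of each node of 𝒱 by nonincreasing number of leaves. Label the edge to the j-th child with the Elias γ-code of j, which has 2⌊log j⌋+1 bits. Let code(v) be the concatenation of the labels from the root to v, and let code(A) be the code of A's leaf.

The j-th child has at most a 1/j fraction of its parent's leaves. So every code has O(log G + ℓ) = O(L) bits. The leaf codes are prefix-free, and A is below v exactly when code(v) is a prefix of code(A). Store all codes, and a hash table from leaf codes to rules.

*Local identifiers.* For u ∈ 𝒰, order the rules below u lexicographically by code. Let β_u(A) be the shortest prefix of code(A) that is not a prefix of an earlier code in this list. The definition gives four properties.

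1. The pair (u, β_u(A)) determines A, as the first rule in u's list with that prefix.
2. If u′ is an ancestor of u, then β_u(A) is a prefix of β_{u′}(A).
3. If A is the first rule in u's list that is below v, then β_u(A) is a prefix of code(v).
4. If A⁺ follows A in u's list and their codes have a longest common prefix of length j, then β_u(A⁺) = code(A)[0..j)·1.

*Decoding.* We recover code(A) from (u, β_u(A)) by jumping up 𝒰 and appending the missing bits. The skipping pattern is in the spirit of [GV05, CLP11].

Let r = ⌈1/ε⌉. Write a depth d ≥ 2 as 2^j+d′ with 1 ≤ d′ ≤ 2^j, and put μ = ⌈2^{j/r}⌉. From depth d, jump up μ^i edges, where i < r is largest with μ^i dividing d′. Call this a jump of type i. From depth 1, jump to the root.

At most μ jumps of each type bring us to depth 2^j. Summing over j, we reach the root in O(d^{1/r}) = O(d^ε) jumps.

Each node u stores its jump target u′. Under the key (u, β_u(A)), a static function (T1) stores the bits that extend β_u(A) to β_{u′}(A). At the root it stores the rest of code(A). Properties 1 and 2 make this well defined.

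For a fixed rule, jumps of one type cover disjoint intervals of depths. Their stored strings are therefore disjoint pieces of code(A). So the values take O(rL) bits per rule, and there are O(Gℓ) keys.

*Listing.* For every pair (u,v) with a common rule, store |β_u(A)| for the first common rule A. There are O(Gℓ²) such pairs. Under every key (u, β_u(A)), also store the number j of property 4, or a flag if A is last. With (T1), these values take O(Gℓ² log L + L) = O(GL) bits.

Property 3 gives the first identifier, which we decode. Property 4 then gives the next one. We stop when the list ends or a decoded code no longer starts with code(v). ∎

For each substring X of T with 2 ≤ |X| ≤ ℓ, store under its name the bit mask of the cuts at which X has a crossing. By (T1), this takes O(Gℓ³ + L) = O(GL) bits.

Given P, retrieve its mask and visit the set bits in O(1) time each. For each such cut, find the two loci by (T2) in O(log m) time. They exist and have a common rule, so no check is needed. The locus in 𝒰 has depth at most m, so Lemma 12 lists the crossings in O(m^ε) time each.

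The total time is O(m/α + k·m^ε), and the first crossing takes O(m/α + m^ε). Removing the promise as in Section 3 completes the proof of Proposition 6. ∎

## 7. Proofs of the theorems

### Theorem 1

Apply Proposition 6 with M = n. Then L = Θ(log n) and α = Θ(log_σ n). Lemma 5 converts the crossings into occurrences.

For the construction, Lemmas 5, 7 and 8 are built directly on the grammar. Lemma 8 then gives letters, names and, by binary search, longest common extensions in contexts in L^{O(1)} time. This suffices to sort the contexts, build the tries, and find the run of each rule.

By (M2), the marker pins depend on L^{O(1)} letters around each rule boundary. So do the tables of Lemma 11 and Section 6. We compute them by direct enumeration. The total expected time is G·L^{O(1)}.

The only possible error is a prime q that is not good. Testing q and resampling removes it in O(n log n) expected time. ∎

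### Theorem 3

We prove a more general statement:

**(∗)** In the setting of Proposition 6, O(GL^{1+ε}) bits suffice to list all crossings in O(m+k) time.

First decide whether P occurs, in O(m) time, by Proposition 6.

For substrings of length at most L^{ε/2}, store all crossings explicitly under their names. A rule, a cut and a length determine the substring, so these lists have O(GL^ε) entries in total.

For longer patterns, use Section 5 with ε/6 in place of ε. Replace (T3) by the structure of [ABR00]. On N points in rank space, it uses O(N log^{1+ε} N) bits and takes O(log log N) time plus O(1) per answer. Bound (4) becomes O(m + L^{ε/2} + k) = O(m+k).

This proves (∗). Now take M = n and apply Lemma 5. ∎

### Theorem 4

We first work with any ordinary grammar of size H for T. All letters occur, so σ ≤ H.

*Crossings.* Take M = min{n, H⁴}, so that L = O(log H). For m ≤ M, Proposition 6 uses O(H log H) bits, and (∗) uses O(H log^{1+ε} H) bits.

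For m > H⁴ we only need the binarized grammar, whose expansion lengths we recompute in O(H) time. Jeż's algorithm [Jeż15] builds, in O(m) time, a binary grammar for P whose size is within a factor O(log m) of the smallest.

If P occurs in T, it is a concatenation of O(H) expansions of our symbols, so it has a grammar of size O(H). We may therefore reject unless the computed grammar has size H_P = O(H log m).

Lifshits's algorithm [Lif07] computes, for every text rule, the arithmetic progression of occurrences of P touching its boundary. Its time is O(H²H_P) = O(H³ log m) = O(m). These progressions decide whether P occurs, and give all crossings in O(H+k) further time.

*Positions.* As in [CNP21], prune the parse tree by expanding each nonterminal only at its leftmost occurrence. There are at most H binary rules, so this tree has at most H+1 leaves. Store the text positions of the leaf boundaries. For each node, store the indices of its two boundaries.

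Every length and edge offset in Lemma 5 is a difference of two stored positions. So is every shortcut offset, because a symbol with one incoming edge has just one node in the pruned tree. Since log n = O(H), Lemma 5 needs H log n + O(H log H) bits.

*Choosing the grammar.* Let d = ⌊(log_g G)/2⌋. If d = 0, then log G = O(log g), and we keep the given grammar.

Otherwise, cut its right-hand sides into blocks of d symbols, allowing one shorter block per rule. Make each distinct block a nonterminal. There are O(√G) distinct blocks, so the new size is

O(G/d + g + d√G) = O(G log g/log G).

Take the smaller of the two grammars. In all cases its size H satisfies H ≤ G and H = O(G log g/log G). Hence H log H = O(G log g), which proves (b).

For (a), suppose first that log g ≥ √(log G). Then min{m, log H}^ε ≤ min{m, log g}^{2ε}, and Proposition 6 gives the result after rescaling ε.

Otherwise H = O(G/√(log G)). Use (∗) with ε = 1/4, which gives time O(m+occ). The space is

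H log n + O(H log^{5/4} H) = O(G log n/log^{1/4} G) bits.

This is at most G log n once G exceeds a constant. ∎

## 8. What remains open

We do not obtain constant time per occurrence in O(G) words. Doing so would improve two-dimensional range reporting, by a reduction in the style of [CHSTV15].

Given N points (x,y) with ⌈log N⌉-bit coordinates, concatenate the strings rev(x)#y$, where rev denotes reversal. This text has a grammar of size O(N), with one symbol for each bit string of length at most ⌈log N⌉. A dyadic rectangle with coordinate prefixes u and v corresponds to the pattern rev(u)#v. Every rectangle splits into O(log² N) disjoint dyadic ones.

An O(G)-word index with time (m+log n)^{O(1)} + O(occ·f) would thus give linear-space range reporting in time log^{O(1)} N plus O(f) per point. We know of no such structure with f = log^{o(1)} N.

We also leave open whether text positions can be reported efficiently in O(G log g) bits. Finally, Corollary 2 establishes the space and query time in Kosolobov's conjecture, but not its additional requirement on construction space.
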